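# The coproduct and the center of quantum groups via cyclic quiver varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin realized the quantum groups of type $\mathbb{ADE}$, as algebras, by perverse sheaves on cyclic quiver varieties. We construct a convolution of these sheaves which realizes the coproduct. In particular, Qin's basis is positive for the coproduct as well as for the product.

We also show that the basis contains the quantum traces of all finite-dimensional simple modules, up to explicit signs and Cartan monomials. This holds for the double canonical basis of every finite type, and proves a conjecture of Berenstein and Greenstein.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Bialgebras arising from cyclic quiver varieties. 4. Proofs. 5. Comparison with quantum traces.

## 1. Introduction

### 1.1. History

Let $\mathfrak g$ be a simple Lie algebra, $U_t(\mathfrak g)$ its quantum group, and $\widetilde U$ the variant with doubled Cartan part, cf. Section 2.1. All geometric statements below concern type $\mathbb{ADE}$.

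*One-half quantum group.* Lusztig built $U_t(\mathfrak n^+)$ from perverse sheaves on spaces of quiver representations [Lus90, Lus93]. His induction and restriction functors give the product and the coproduct, so the canonical basis is positive for both. The compatibility of the two functors is Green's formula [Gre95], whose sheaf version is proved in [FLX23]. Hernandez and Leclerc recovered the dual picture from graded quiver varieties [HL15].

*Whole quantum group.* Bridgeland obtained the whole quantum group from the Hall algebra of 2-periodic complexes [Bri13]. Qin then found a geometric realization.

**Theorem** ([Qin16])**.** *As an algebra, $\widetilde U$ is the dual Grothendieck ring of a class of perverse sheaves on cyclic quiver varieties. The resulting basis is positive for the product, and it contains the rescaled dual canonical bases of both halves.*

The closest later results are the following.

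1) Scherotzke and Sibilla described Qin's varieties by periodic complexes [SS16]. Lu and Wang extended the construction to $\imath$quantum groups [LW21].

2) Berenstein and Greenstein defined a *double canonical basis* algebraically [BG17]. They conjectured that it contains the quantum traces of the simple modules up to sign [BG17, Conjecture 1.26]. They proved this for $\mathfrak{sl}_2$ and gave evidence for $\mathfrak{sl}_n$ and $\mathfrak{sp}_4$.

3) Lu and Pan identified Qin's basis with the double canonical basis and proved its invariance under the braid group [LP25]. Chen, Lu, Pan, Ruan and Wang extended the invariance to all finite types [CLPRW26].

4) Coproducts have been studied at the level of Hall algebras by Yanagida [Yan13] and, together with integral forms, by Lu and Zhao [LZ]. The positivity theorems of Fang and He [FH26] concern a different algebra and basis, namely Lusztig's modified quantum group and its canonical basis.

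To our knowledge, the geometry has so far given only the product of $\widetilde U$. We know of no earlier proof of the positivity of the coproduct, or of the conjecture in 2).

### 1.2. Main construction and result

Qin's varieties parametrize 2-periodic complexes $A\rightleftarrows C$ of quiver representations. A subrepresentation $S\subset A\oplus C$ lying between the boundaries and the cycles cuts such a complex into two complexes
$$A\rightleftarrows B,\qquad B\rightleftarrows C,\qquad\text{where } B=(A\oplus C)/S .$$
This correspondence defines a convolution of perverse sheaves. We control it by letting chain homotopies act on the arrows of the quiver. Together with base change, they form a group whose orbits are exactly Qin's strata.

We prove two results.

* **Coproduct (Theorem 3.1.4).** With the coproduct dual to the convolution, Qin's isomorphism is an isomorphism of bialgebras. Every structure constant of the coproduct in Qin's basis is a sum of quantum integers $[n]_t$ with $n\geq1$.
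* **Center (Theorem 3.1.5).** Conjecture 1.26 of [BG17] holds in every finite type. In particular, the center of $U_t(\mathfrak g)$ is spanned by a subset of the basis.

### 1.3. Remarks

For $C=0$, our correspondence is Lusztig's induction diagram, and the splitting by weights in Section 4.3 follows his method. The normal products of Section 5.1 play the role of the standard bases of [LP25, CLPRW26], and Lemma 5.1.1 is a form of their characterization of the basis. Lemma 5.2.1 is a form of the quantum Casimir identity [Dri90], [Lus93, 6.1]. Estimates like Lemma 5.2.2 are close to Kashiwara's results on crystal lattices [Kas93]. We prove these three lemmas in the form we need.

The proofs of the two main theorems do not use [LP25]. That work is needed only to see that, in type $\mathbb{ADE}$, both theorems concern the same basis. We make no claim about Kac–Moody types.

## 2. Preliminaries

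### 2.1. Quantum groups

Here and in Section 2.2, $\mathfrak g$ is of any finite type. Let $\alpha_i$, $i\in I$, be the simple roots, $\mathbb Z^I$ the root lattice and $\mathsf P$ the weight lattice. Let $\rho$ be the half sum of the positive roots and $w_0$ the longest element of the Weyl group. Short roots satisfy $(\alpha,\alpha)=2$. For $\gamma=\sum\gamma_i\alpha_i$, put
$$t_i=t^{(\alpha_i,\alpha_i)/2},\qquad \hbar_i=t_i-t_i^{-1},\qquad \hbar_\gamma=\prod_i\hbar_i^{\gamma_i},\qquad \operatorname{ht}\gamma=\sum_i\gamma_i,\qquad N(\gamma)=\tfrac12(\gamma,\gamma)-(\rho,\gamma).$$

The $\mathbb Q(t^{1/2})$-algebra $\widetilde U$ is generated by $E_i,F_i$ and by commuting elements $K_i,K_i'$, which are not inverted. We impose the quantum Serre relations, the relations
$$[E_i,F_j]=\delta_{ij}\hbar_i(K_i'-K_i),\qquad K_iE_j=t^{(\alpha_i,\alpha_j)}E_jK_i,\qquad K_iF_j=t^{-(\alpha_i,\alpha_j)}F_jK_i,$$
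and the last two relations with $K_i',t^{-1}$ in place of $K_i,t$. Thus $E_i$ and $F_i$ are $-\hbar_i$ and $\hbar_i$ times the usual Chevalley generators. The coproduct is
$$\begin{aligned}\Delta E_i&=E_i\otimes1+K_i\otimes E_i,&\Delta K_i&=K_i\otimes K_i,\\ \Delta F_i&=1\otimes F_i+F_i\otimes K_i',&\Delta K_i'&=K_i'\otimes K_i'.\end{aligned}\tag{1}$$
The Hopf algebra $U_t(\mathfrak g)$ is the quotient $\widetilde U/(K_iK_i'-1)$.

Let $\check U$ be obtained from $\widetilde U$ by adjoining the *Cartan monomials* $K_\mu K'_\nu$, $\mu,\nu\in\mathsf P$. It is bigraded by
$$\deg E_i=(\alpha_i,0),\qquad \deg F_i=(0,\alpha_i),\qquad \deg K_\mu=\deg K'_\mu=(\mu,\mu).$$
The bar involution is the ring anti-automorphism which fixes the generators and inverts $t^{1/2}$. If $K$ is a Cartan monomial and $Ku=t^muK$, we put $K\diamond u=t^{-m/2}Ku$. Then $\overline{K\diamond u}=K\diamond\bar u$.

For $\lambda$ dominant, let $V(\lambda)$ be the simple module over $\mathbb Q(t)$, with the usual operators $e_i,f_i,k_i$. After adjoining a root of $t$, the algebra $\check U$ acts on it: $E_i=-\hbar_ie_i$, $F_i=\hbar_if_i$, and $K_\mu=K'_{-\mu}=t^{(\mu,\nu)}$ on the $\nu$-weight space.

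A bihomogeneous element which kills every $V(\lambda)$ is zero. Indeed, each bihomogeneous component embeds in $\check U/(K_\mu K'_\mu-1)$, to which [Lus93, 3.5.4] applies.

The *quantum trace* $z_\lambda\in\check U$ is the element of bidegree $(0,0)$ which acts on each $V(\eta)$ by the scalar
$$\sum_\mu \dim V(\lambda)_\mu\; t^{2(\eta+\rho,\mu)}.\tag{2}$$
It is unique and central by the preceding paragraph. Its existence is classical [Dri90], [Jan96, Chapter 6], and also follows from Proposition 5.3.1.

### 2.2. The double canonical basis

Let $\mathbf f=\bigoplus_\gamma\mathbf f_\gamma$ be Lusztig's algebra, with generators $\theta_i$ and canonical basis $\mathbf B=\bigsqcup_\gamma\mathbf B_\gamma$. Write $|x|=\gamma$ for $x\in\mathbf f_\gamma$. We denote by $x^+,x^-,x(e),x(f)$ the results of substituting $E_i,F_i,e_i,f_i$ for $\theta_i$ in $x$. The operators ${}_ir$ and $r_i$ send $\theta_j$ to $\delta_{ij}$ and satisfy
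$${}_ir(xy)={}_ir(x)y+t^{(\alpha_i,|x|)}x\,{}_ir(y),\qquad r_i(xy)=t^{(\alpha_i,|y|)}r_i(x)y+x\,r_i(y).$$
The defining relations give
$$[E_i,y^-]=\hbar_i\big((r_iy)^-K_i'-K_i({}_ir\,y)^-\big),\tag{3}$$
$$\hbar_i\,[x(e),f_i]=(r_ix)(e)\,k_i-k_i^{-1}({}_ir\,x)(e).\tag{4}$$

We use the nondegenerate symmetric form on $\mathbf f$ such that
$$(1,1)=1,\qquad(\theta_ix,y)=(x,{}_ir\,y),\qquad(x\theta_i,y)=(x,r_iy).$$
By [Lus93], $(\mathsf b,\mathsf b')\in\delta_{\mathsf b\mathsf b'}+t^{-1}\mathbb Z[[t^{-1}]]$ for $\mathsf b,\mathsf b'\in\mathbf B$. The anti-automorphism $\sigma$ fixing the $\theta_i$ is an isometry, permutes $\mathbf B$, and exchanges ${}_ir$ with $r_i$.

Let $\{\mathsf b^\vee\}$ be the basis dual to $\mathbf B$. The rescaled dual canonical basis $\mathbf B^*$ consists of the elements $\mathsf b^*=t^{N(|\mathsf b|)/2}\mathsf b^\vee$. This rescaling makes $(\mathsf b^*)^\pm$ bar-invariant.

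Put $\mathcal H=\widetilde U/(K_i')_{i\in I}$. Let $\iota:\mathcal H\to\widetilde U$ be the linear section which sends $K_\alpha y^-x^+$ to the element of the same name.

**Theorem 2.2.1** ([BG17, Main Theorems 1.3, 1.5])**.** *For $x,y\in\mathbf B^*$ there are unique bar-invariant elements $y\circ x\in\mathcal H$ and $y\bullet x\in\widetilde U$ of bidegree $(|x|,|y|)$ such that*
$$y\circ x\in y^-x^++\sum_{\alpha\ne0}t\mathbb Z[t]\;K_\alpha\diamond(y'^-x'^+),$$
$$y\bullet x\in\iota(y\circ x)+\sum_{\beta\neq0}t^{-1}\mathbb Z[t^{-1}]\;K_\alpha K'_\beta\diamond\iota(y'\circ x').$$
*The sums run over $\alpha,\beta\in\mathbb N^I$ and $x',y'\in\mathbf B^*$.*

The elements $K\diamond(y\bullet x)$, with $K$ a Cartan monomial, form the *double canonical basis* of $\check U$. Those lying in $\widetilde U$ form a basis of $\widetilde U$, whose image is a basis of $U_t(\mathfrak g)$.

### 2.3. Cyclic quiver varieties and periodic complexes

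Let $Q=(I,\Omega)$ be a quiver of type $\mathbb{ADE}$. We denote $I$-graded complex vector spaces by $A,B,C$ and their dimension vectors by $a,b,c$. Put
$$\operatorname{Hom}_\Omega(A,B)=\bigoplus_{(i\to j)\in\Omega}\operatorname{Hom}(A_i,B_j),\qquad \Omega(a,b)=\dim\operatorname{Hom}_\Omega(A,B),$$
$$\omega(a,b)=\Omega(a,b)-\Omega(b,a),\qquad a\cdot b=\sum_i a_ib_i .$$
Regard $W=A\oplus C$ as $\mathbb Z/2$-graded. The variety of 2-periodic complexes $\Lambda(A,C)$ consists of the pairs $(x,d)$, where $x\in\operatorname{Hom}_\Omega(W,W)$ is even, $d$ is an odd $I$-graded endomorphism of $W$, and
$$d^2=0,\qquad dx=xd.$$
We use two results of [SS16], cf. also [LW21].

**(G1)** Qin's affine cyclic quiver variety, with framing $A$ at the simple modules and $C$ at their shifts, is $\Lambda(A,C)$.

**(G2)** Its regular strata are the common level sets of the functions
$$X\longmapsto\dim\{\text{null-homotopic chain maps }P\to X\},$$
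where $P$ runs over the indecomposable non-acyclic periodic complexes of projective representations.

In [SS16], the strata are described by the dimension vector of the intermediate Kan extension of $X$. The value of this extension at $P$ consists of the chain maps which factor through an acyclic complex of projectives. These are the null-homotopic maps, which gives (G2).

Let $\mathcal K_{a,c}$ be the free $\mathbb Z[t^{\pm1/2}]$-module on the perverse sheaves $IC(\mathcal O)$ of the regular strata $\mathcal O\subset\Lambda(A,C)$. Here $t$ stands for the shift $[1]$.

Fix decompositions $A=A^1\oplus A^2$ and $C=C^1\oplus C^2$. Let $\Lambda^+(A,C)$ be the locus where $A^2\oplus C^2$ is stable under $x$ and $d$. Taking the quotient and the subcomplex gives a map
$$\operatorname{gr}:\Lambda^+(A,C)\to\Lambda(A^1,C^1)\times\Lambda(A^2,C^2).$$
The restriction functor of [VV03] and its twist in [Qin16] are
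$$\widetilde{\operatorname{Res}}\,\mathcal F=\operatorname{gr}_!(\mathcal F|_{\Lambda^+}),\qquad \operatorname{Res}=t^{\frac12\omega(a^1,a^2)+\frac12\omega(c^1,c^2)}\,\widetilde{\operatorname{Res}}.\tag{5}$$
The complex $\widetilde{\operatorname{Res}}\,IC(\mathcal O)$ is a direct sum of shifts of sheaves $IC(\mathcal O_1)\boxtimes IC(\mathcal O_2)$. The transpose of $\operatorname{Res}$ is a product on
$$R=\bigoplus_{a,c}R_{a,c},\qquad R_{a,c}=\operatorname{Hom}(\mathcal K_{a,c},\mathbb Z[t^{\pm1/2}]).$$
*Qin's basis* $\{L(\mathcal O)\}$ is the basis dual to $\{IC(\mathcal O)\}$.

**Theorem 2.3.1** ([Qin16])**.** *There is an isomorphism of bigraded algebras $\kappa:R\otimes\mathbb Q(t^{1/2})\to\widetilde U$. The generators $E_i$ and $F_i$ correspond to the one-point varieties in bidegrees $(\alpha_i,0)$ and $(0,\alpha_i)$. In bidegree $(\alpha_i,\alpha_i)$, the generators $K_i$ and $K_i'$ correspond to the strata $\{d|_A\ne0\}$ and $\{d|_C\neq0\}$.*

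By [LP25], $\kappa$ sends Qin's basis to the double canonical basis of $\widetilde U$.

## 3. Bialgebras arising from cyclic quiver varieties

### 3.1. Constructions and main results

Let $\mathfrak h$ be the odd part of $\operatorname{Hom}_\Omega(W,W)$. This vector group acts on $\Lambda(A,C)$ by *homotopies*:
$$\xi\cdot(x,d)=(x+d\xi+\xi d,\ d).$$
Hence the connected group $\mathbb G(A,C)=(GL(A)\times GL(C))\ltimes\mathfrak h$ acts on $\Lambda(A,C)$.

**Proposition 3.1.1.** *The regular strata are the $\mathbb G(A,C)$-orbits, and all stabilizers are connected. Hence the $IC(\mathcal O)$ are precisely the simple equivariant perverse sheaves.*

For $b\in\mathbb N^I$, let $Z=Z_b$ be the variety of triples $(x,d,S)$, where $(x,d)\in\Lambda(A,C)$ and $S\subset W$ is an $I$-graded $x$-stable subspace of codimension $b$ such that
$$\operatorname{im}d\subset S\subset\ker d .$$
We do not require $S$ to be $\mathbb Z/2$-graded. The projection $p:Z\to\Lambda(A,C)$ is projective.

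Given such a triple, $B=W/S$ is a representation of $Q$. The differential factors as $d=\psi\phi$, where
$$\phi=(\phi_A,\phi_C):A\oplus C\twoheadrightarrow B,\qquad \psi=(\psi_A,\psi_C):B\to A\oplus C .$$
We have $\psi_A\phi_A=0$ because $d$ is odd. We have $\phi_A\psi_A=0$ because $\psi_A(B)=d(C)\subset S$. Thus $(\phi_A,\psi_A)$ defines a point of $\Lambda(A,B)$. In the same way, $(\psi_C,\phi_C)$ defines a point of $\Lambda(B,C)$.

For strata $\mathcal O\subset\Lambda(A,B)$ and $\mathcal O'\subset\Lambda(B,C)$, let $Z_{\mathcal O,\mathcal O'}\subset Z$ be the locus where these two points lie in $\mathcal O$ and $\mathcal O'$. We set $IC(\emptyset)=0$.

**Proposition 3.1.2.** *The subvariety $Z_{\mathcal O,\mathcal O'}$ is empty, or smooth and irreducible. The convolution*
$$IC(\mathcal O)\star IC(\mathcal O'):=p_*IC(Z_{\mathcal O,\mathcal O'})$$
*is a direct sum of shifts of the sheaves $IC(\mathcal O'')$. Their multiplicities $M^{\mathcal O''}_{\mathcal O,\mathcal O'}(t)$ lie in $\sum_{n\geq1}\mathbb N\,[n]_t$, where $[n]_t=t^{n-1}+t^{n-3}+\dots+t^{1-n}$.*

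We obtain maps $\star:\mathcal K_{a,b}\otimes\mathcal K_{b,c}\to\mathcal K_{a,c}$, which vanish unless $b\le a+c$. On external products, we put
$$(\mathcal F_1\boxtimes\mathcal F_2)\star(\mathcal G_1\boxtimes\mathcal G_2)=(\mathcal F_1\star\mathcal G_1)\boxtimes(\mathcal F_2\star\mathcal G_2).$$

**Theorem 3.1.3** (Green's formula for the whole quantum group)**.** *Let $\mathcal F\in\mathcal K_{a,b}$ and $\mathcal G\in\mathcal K_{b,c}$. For $a=a^1+a^2$ and $c=c^1+c^2$, we have*
$$\operatorname{Res}_{(a^1,c^1),(a^2,c^2)}(\mathcal F\star\mathcal G)=\sum_{b^1+b^2=b}\operatorname{Res}_{(a^1,b^1),(a^2,b^2)}\mathcal F\ \star\ \operatorname{Res}_{(b^1,c^1),(b^2,c^2)}\mathcal G .$$

Let $\Delta_R:R_{a,c}\to\bigoplus_bR_{a,b}\otimes R_{b,c}$ be the transpose of $\star$.

**Theorem 3.1.4.** *Let $\mathfrak g$ be of type $\mathbb{ADE}$. Then $\kappa$ carries $\Delta_R$ to the coproduct (1), so it is an isomorphism of bialgebras. In Qin's basis,*
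$$\Delta L(\mathcal O'')=\sum_{\mathcal O,\mathcal O'}M^{\mathcal O''}_{\mathcal O,\mathcal O'}(t)\;L(\mathcal O)\otimes L(\mathcal O'),\qquad M^{\mathcal O''}_{\mathcal O,\mathcal O'}(t)\in\sum_{n\ge1}\mathbb N\,[n]_t .$$

Passing to the quotient, we obtain a basis of the Hopf algebra $U_t(\mathfrak g)$ which is positive for both the product and the coproduct.

Now let $\mathfrak g$ be of any finite type and let $\lambda$ be dominant. There is a unique $\mathsf b_\lambda\in\mathbf B_{\lambda-w_0\lambda}$ such that $\mathsf b_\lambda(e)$ does not kill the lowest weight vector of $V(\lambda)$. Put
$$\mathsf c_\lambda=(\sigma\mathsf b_\lambda)^*\bullet\mathsf b_\lambda^* .$$

**Theorem 3.1.5.** *In every finite type,*
$$(-1)^{\operatorname{ht}(\lambda-w_0\lambda)}z_\lambda=K_{w_0\lambda}K'_{-\lambda}\,\mathsf c_\lambda .$$
*In particular, the left-hand side belongs to the double canonical basis of $\check U$.*

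The elements $C_V$ of [BG17] are the $z_\lambda$ multiplied by central Cartan monomials, and $\operatorname{ht}(\lambda-w_0\lambda)=2\rho^\vee(\lambda)$. So Theorem 3.1.5 proves [BG17, Conjecture 1.26].

**Corollary 3.1.6.** (i) *The center of $U_t(\mathfrak g)$ is spanned by the basis elements which it contains.*

(ii) *The structure constants of the $\mathsf c_\lambda$ are the tensor product multiplicities:*
$$\mathsf c_\lambda\mathsf c_\mu=\sum_\nu[V(\lambda)\otimes V(\mu):V(\nu)]\;K_{w_0(\nu-\lambda-\mu)}K'_{\lambda+\mu-\nu}\,\mathsf c_\nu .$$

### 3.2. Examples

**Example 3.2.1** (Type $\mathfrak{sl}_2$)**.** Take $a=c=1$. Then $\Lambda(A,C)$ is a union of two lines. Its origin corresponds to the Casimir element
$$\mathsf c=EF-t^{-1}K-tK',$$
which is $\mathsf c_\lambda$ for the fundamental weight $\lambda$.

For $b=0$ and $b=2$, the variety $Z_b$ is a point. For $b=1$, it consists of a $\mathbb P^1$ over the origin, with two lines attached at $S=A$ and $S=C$. On the rest of this $\mathbb P^1$, the two complexes are of types $K$ and $K'$. We obtain
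$$\Delta\mathsf c=E\otimes F+\mathsf c\otimes K'+K\otimes\mathsf c+(t+t^{-1})\,K\otimes K'+(K\diamond F)\otimes(K'\diamond E),$$
in agreement with (1). The coefficient $t+t^{-1}$ comes from the cohomology of $\mathbb P^1$.

**Example 3.2.2** (Type $\mathfrak{sl}_3$)**.** Take $Q=(2\to1)$, $a=\alpha_1+\alpha_2$ and $c=0$. The open stratum corresponds to
$$L=(t^{1/2}E_1E_2-t^{-1/2}E_2E_1)/(t-t^{-1}).$$
The three subrepresentations of the indecomposable module give
$$\Delta L=L\otimes1+(K_2\diamond E_1)\otimes E_2+K_1K_2\otimes L .$$

## 4. Proofs

### 4.1. Homotopy orbits

*Proof of Proposition 3.1.1.* (i) We first count the orbits. Up to base change, $d$ is determined by the rank vectors $r$ of $d|_A$ and $s$ of $d|_C$. Fix $d$. Its cohomology $H^0\oplus H^1$ has dimension $(a-r-s,c-r-s)$.

Each component of $x$ is a chain map between complexes of vector spaces, and $\mathfrak h$ changes it by an arbitrary null-homotopic map. Homotopy classes of such chain maps are the same as graded maps on cohomology. So the $\mathfrak h$-orbits with differential $d$ correspond to the structures of $Q$-representation on $H^0$ and $H^1$.

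The stabilizer of $d$ maps onto $GL(H^0)\times GL(H^1)$. By Gabriel's theorem, the number of $\mathbb G(A,C)$-orbits is therefore
$$\sum_{r,s}\dim\mathbf f_{a-r-s}\,\dim\mathbf f_{c-r-s}=\dim\widetilde U_{a,c}.$$
By Theorem 2.3.1, this is also the number of regular strata.

(ii) Next we show that the strata are stable under homotopies. Up to shift, a complex $P$ as in (G2) is a projective resolution $P_1\to P_0$, the other differential being zero [Bri13]. Hence the total Hom complex $\operatorname{Hom}_Q^\bullet(P,X)$ is, up to shift, the cone of a chain map
$$\operatorname{Hom}_Q(P_0,X)\to\operatorname{Hom}_Q(P_1,X).$$
The source and target are direct sums of the complexes $(W_i,d)$. The entries of the map are linear combinations of paths evaluated on $x$. A homotopy of $x$ replaces this map by a homotopic one, so the cone does not change up to isomorphism.

The null-homotopic chain maps $P\to X$ are the even boundaries of $\operatorname{Hom}_Q^\bullet(P,X)$. By (G2), every stratum is a union of orbits. By (i), it is a single orbit.

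(iii) Project the stabilizer of $(x,d)$ to $GL(A)\times GL(C)$. The kernel is a vector space. The image is the group of units of the algebra of even $I$-graded endomorphisms which commute with $d$, and which commute with $x$ on cohomology. Both groups are connected, so the stabilizer is connected. ∎

### 4.2. Proof of the properties of the convolution

We regard intersection complexes as pure Hodge modules [Sai90]. Write $\langle m\rangle=[2m](m)$. This operation preserves weights. If $\pi$ is an affine bundle of rank $m$, then $\pi_!\pi^*=\langle-m\rangle$.

Fix $B$ of dimension $b$, and put $Y=\Lambda(A,B)\times\Lambda(B,C)$. A point of $Y$ has differentials $\phi_A,\psi_A,\psi_C,\phi_C$, which we assemble into $\phi:W\to B$ and $\psi:B\to W$. It also carries two structures of $Q$-representation on $B$, namely $x_B$ from the first factor and $x_B'$ from the second. Put
$$\delta=x_B-x'_B,\qquad Y^\circ=\{\phi\text{ is surjective}\},\qquad\widetilde Z=Y^\circ\cap\{\delta=0\}.$$

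On $\widetilde Z$, the map $d=\psi\phi$ is odd and $\phi\psi=0$. Hence $S=\ker\phi$ satisfies $\operatorname{im}d\subset S\subset\ker d$. This defines a map $q:\widetilde Z\to Z$. By Section 3.1, a point of $\widetilde Z$ is the same as a point of $Z$ together with an isomorphism $W/S\cong B$. So $q$ is a principal $GL(B)$-bundle.

Let $\mathfrak u=\operatorname{Hom}_\Omega(B,W)$. We let $\xi=(\xi_A,\xi_C)\in\mathfrak u$ act on $Y$ by the homotopy $\xi_A$ on the first factor and by $-\xi_C$ on the second. This action fixes $\phi$ and $\psi$, and it sends
$$\delta\longmapsto\delta+\phi\,\xi.\tag{6}$$
Let $\operatorname{act}:\mathfrak u\times\widetilde Z\to Y^\circ$ be the action map, and let $\operatorname{pr}$ be the projection to $\widetilde Z$.

**Lemma 4.2.1.** *Put $\mathcal P=IC(\mathcal O)\boxtimes IC(\mathcal O')$ and $n(b)=b\cdot b+\Omega(b,b)$. Then $Z_{\mathcal O,\mathcal O'}$ is empty, or smooth and irreducible, and*
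$$\operatorname{act}^*\mathcal P\cong\operatorname{pr}^*(\mathcal P|_{\widetilde Z}),\qquad\mathcal P|_{\widetilde Z}\cong q^*IC(Z_{\mathcal O,\mathcal O'})[n(b)].\tag{7}$$
*In particular, $\mathcal P|_{\widetilde Z}$ is pure of the same weight as $\mathcal P$.*

*Proof.* By (6), the fiber of $\operatorname{act}$ over a point of $Y^\circ$ is $\{\xi\mid\phi\xi=\delta\}$. Since $\phi$ is surjective, $\operatorname{act}$ is an affine bundle of rank $\dim\mathfrak u-\Omega(b,b)$.

The set $O=(\mathcal O\times\mathcal O')\cap Y^\circ$ is $\mathfrak u$-stable. If it is empty, then $\mathcal P$ vanishes on $Y^\circ$ and there is nothing to prove. Otherwise $O$ is smooth and irreducible, and
$$\operatorname{act}^{-1}(O)=\mathfrak u\times q^{-1}(Z_{\mathcal O,\mathcal O'}).$$
So $Z_{\mathcal O,\mathcal O'}$ is smooth and irreducible, of dimension $\dim O-n(b)$. Smooth pullback commutes with intermediate extension, whence
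$$\operatorname{act}^*\mathcal P\cong\operatorname{pr}^*q^*IC(Z_{\mathcal O,\mathcal O'})[n(b)].$$
Restriction to $\{0\}\times\widetilde Z$ gives the second isomorphism in (7), and the first follows. ∎

*Proof of Proposition 3.1.2.* For $\xi\in\mathfrak h$, we have $(d\xi+\xi d)S\subset\operatorname{im}d\subset S$. So $\mathbb G(A,C)$ acts on $Z$, with the homotopies fixing $S$, and $p$ is equivariant.

The homotopy $\xi$ changes the representation on $B=W/S$ by $\phi\xi\psi$. Its effect on $A\rightleftarrows B$ is therefore that of the homotopy with components
$$\phi_C\,\xi|_A\in\operatorname{Hom}_\Omega(A,B),\qquad\xi|_C\,\psi_C\in\operatorname{Hom}_\Omega(B,A).$$
The same holds for $B\rightleftarrows C$, with $A$ and $C$ exchanged. Hence $Z_{\mathcal O,\mathcal O'}$ is stable under $\mathbb G(A,C)$.

By the decomposition theorem [BBD82], $p_*IC(Z_{\mathcal O,\mathcal O'})$ is a direct sum of shifts of simple equivariant perverse sheaves. These are the $IC(\mathcal O'')$, by Proposition 3.1.1. The relative hard Lefschetz theorem for the projective map $p$ shows that each multiplicity is a sum of quantum integers. ∎

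### 4.3. Proof of Green's formula

*Proof of Theorem 3.1.3.* We may take $\mathcal F=IC(\mathcal O)$ and $\mathcal G=IC(\mathcal O')$. Put $\mathcal P=\mathcal F\boxtimes\mathcal G$, $\mathcal I=IC(Z_{\mathcal O,\mathcal O'})$ and $W^k=A^k\oplus C^k$.

(i) *The partition.* Partition $p^{-1}(\Lambda^+(A,C))$ into locally closed pieces according to the dimension vector $b^2$ of the image of $W^2$ in $W/S$. The pieces can be ordered so that their successive unions are closed.

Fix one piece $Z^+$. Put $b^1=b-b^2$ and choose a decomposition $B=B^1\oplus B^2$ with these dimensions. Denote by $Y^k,\widetilde Z^k,Z^k,p^k,q^k$ the objects attached to $(A^k,B^k,C^k)$. Taking the image of $S$ in $W/W^2$ and the intersection $S\cap W^2$ defines a map $\operatorname{gr}_Z:Z^+\to Z^1\times Z^2$. Put
$$\mathcal J=\operatorname{gr}_{Z!}(\mathcal I|_{Z^+}).$$
By base change, $\widetilde{\operatorname{Res}}(p_*\mathcal I)$ is an iterated extension of the complexes $(p^1\times p^2)_*\mathcal J$, one for each piece.

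(ii) *Passing to the principal bundles.* Let $Y^+$ be the preimage of $\widetilde Z^1\times\widetilde Z^2$ under
$$\operatorname{gr}:\Lambda^+(A,B)\times\Lambda^+(B,C)\to Y^1\times Y^2.$$
On $Y^+$, the map $\phi$ is surjective and $\phi(W^2)=B^2$. Put $\widetilde Z^+=Y^+\cap\widetilde Z$.

A point of $\widetilde Z^+$ is a point of $Z^+$ together with an isomorphism $W/S\cong B$ which carries the image of $W^2$ onto $B^2$. Keeping only the two graded pieces of this isomorphism gives a map
$$\widetilde Z^+\to Z^+\times_{Z^1\times Z^2}(\widetilde Z^1\times\widetilde Z^2).$$
It is an affine bundle of rank $b^1\cdot b^2$. By (7) and base change,
$$(q^1\times q^2)^*\mathcal J\cong\operatorname{gr}_!(\mathcal P|_{\widetilde Z^+})[-n(b)]\langle b^1\cdot b^2\rangle.\tag{8}$$

(iii) *Removing the equation $\delta=0$.* On $Y^+$, the two diagonal blocks of $\delta$ vanish, so $\delta\in\operatorname{Hom}_\Omega(B^1,B^2)$. Consider the subgroup
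$$\mathfrak n=\operatorname{Hom}_\Omega(B^1,W^2)\subset\mathfrak u .$$
It changes the representations only in the blocks which go from the first summands to the second. So it preserves $Y^+$ and the fibers of $\operatorname{gr}$.

Since $\phi(W^2)=B^2$, formula (6) shows that $\operatorname{act}:\mathfrak n\times\widetilde Z^+\to Y^+$ is an affine bundle of rank $\dim\mathfrak n-\Omega(b^1,b^2)$. Restrict the first isomorphism of (7) to $\mathfrak n\times\widetilde Z^+$. Push it forward with compact supports along $\operatorname{gr}\circ\operatorname{act}=\operatorname{gr}\circ\operatorname{pr}$. We obtain
$$\operatorname{gr}_!(\mathcal P|_{\widetilde Z^+})\cong\operatorname{gr}_!(\mathcal P|_{Y^+})\langle\Omega(b^1,b^2)\rangle .$$
By base change and the Künneth formula, (8) becomes
$$(q^1\times q^2)^*\mathcal J\cong\big(\widetilde{\operatorname{Res}}\,\mathcal F\boxtimes\widetilde{\operatorname{Res}}\,\mathcal G\big)\big|_{\widetilde Z^1\times\widetilde Z^2}\,[-n(b)]\,\big\langle b^1\cdot b^2+\Omega(b^1,b^2)\big\rangle.\tag{9}$$

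(iv) *Purity.* The functor $\widetilde{\operatorname{Res}}$ is hyperbolic localization for the $\mathbb C^*$ which scales the second summands. By Braden's theorem [Bra03], applied on the ambient vector space of all pairs $(x,d)$, it sends a pure equivariant object to a pure object of the same weight.

Apply Lemma 4.2.1 for $Y^1$ and $Y^2$ to each summand on the right-hand side of (9). It shows that this side is pure of weight $\dim\mathcal O+\dim\mathcal O'-n(b)$. Since $q^1\times q^2$ is smooth and surjective, $\mathcal J$ is pure of this weight. Since $p^1\times p^2$ is proper, so is $(p^1\times p^2)_*\mathcal J$.

The weight does not depend on the piece $Z^+$. For pure complexes $\mathcal M,\mathcal M'$ of the same weight, $\operatorname{Hom}(\mathcal M,\mathcal M'[1])=0$ [Sai90, 4.5]. Therefore the iterated extension in (i) splits.

(v) *The shifts.* We now forget the Hodge structures. The complex $\mathcal J$ is semisimple, and $q^1\times q^2$ is smooth and surjective with connected fibers. So $\mathcal J$ is determined among semisimple complexes by its pullback. We have
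$$-n(b)+2\,b^1\cdot b^2+2\,\Omega(b^1,b^2)=-n(b^1)-n(b^2)+\omega(b^1,b^2).$$
Comparing (9) with (7) for $Y^1$ and $Y^2$, and summing over the pieces, we find
$$\widetilde{\operatorname{Res}}(\mathcal F\star\mathcal G)=\sum_{b^1+b^2=b}t^{\omega(b^1,b^2)}\;\widetilde{\operatorname{Res}}\,\mathcal F\star\widetilde{\operatorname{Res}}\,\mathcal G .$$
By (5), the product of the twists for $\mathcal F$ and $\mathcal G$ is $t^{\omega(b^1,b^2)}$ times the twist for $\mathcal F\star\mathcal G$. This proves the theorem. ∎

### 4.4. Proof of the bialgebra isomorphism

*Proof of Theorem 3.1.4.* The transpose of Theorem 3.1.3 is the identity $\Delta_R(uu')=\Delta_R(u)\Delta_R(u')$. Also $\Delta_R(1)=1\otimes1$. By Theorem 2.3.1, it suffices to check (1) on the generators.

In bidegree $(\alpha_i,0)$, there are two choices of $S$, and for each of them $Z$ is a point. The choice $S=A$ gives $E_i\otimes1$. The choice $S=0$ makes $\phi_A$ invertible and gives $K_i\otimes E_i$. Likewise, in bidegree $(0,\alpha_i)$, the choices $S=C$ and $S=0$ give $1\otimes F_i$ and $F_i\otimes K_i'$.

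In bidegree $(\alpha_i,\alpha_i)$, the stratum $\{d|_A\neq0\}$ is open. So the multiplicity of its intersection complex can be computed over this stratum. There we must have $S=C$. Hence $b=\alpha_i$, the map $p$ is an isomorphism over the stratum, and both $\phi_A$ and $\psi_C$ are invertible. This gives $\Delta_RK_i=K_i\otimes K_i$.

Over $\{d|_C\ne0\}$ we must have $S=A$, and both $\psi_A$ and $\phi_C$ are invertible. This gives $\Delta_RK'_i=K'_i\otimes K'_i$.

The assertion about the structure constants is Proposition 3.1.2. ∎

## 5. Comparison with quantum traces

In this section $\mathfrak g$ is of any finite type. We expand $z_\lambda$ in a standard basis, and show that all coefficients but one lie in $t^{-1}\mathbb Z[t^{-1}]$.

### 5.1. Normal products

For $x,y\in\mathbf f$, define the *normal product*
$$\mathsf N(x,y)=\iota(x^+y^-),$$
where $x^+y^-$ is computed in $\mathcal H$. Let $\mathcal L\subset\check U$ be the $\mathbb Z[t^{-1}]$-span of the elements $K\diamond\mathsf N(x,y)$, with $K$ a Cartan monomial and $x,y\in\mathbf B^*$.

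**Lemma 5.1.1** (cf. [LP25, CLPRW26])**.** *For $x,y\in\mathbf B^*$, the only bar-invariant element of $K\diamond\mathsf N(x,y)+t^{-1}\mathcal L$ is $K\diamond(y\bullet x)$.*

*Proof.* Apply the bar involution, and then $\iota$, to the expansion of $y\circ x$ in Theorem 2.2.1. This gives
$$\iota(y\circ x)\in\mathsf N(x,y)+\sum_{\alpha\neq0}t^{-1}\mathbb Z[t^{-1}]\;K_\alpha\diamond\mathsf N(x',y').$$
Hence $y\bullet x\in\mathsf N(x,y)+t^{-1}\mathcal L$, and all correction terms have $|x'|<|x|$. By triangularity, the double canonical basis is a $\mathbb Z[t^{-1}]$-basis of $\mathcal L$. So a bar-invariant element of $t^{-1}\mathcal L$ is zero. ∎

An element $u$ of bidegree $(a,a)$ can be written as $\operatorname{hc}(u)+\sum F_iu_{ij}E_j$, with $\operatorname{hc}(u)$ in the Cartan part. The element $\operatorname{hc}(u)$ is its Harish-Chandra projection.

**Lemma 5.1.2.** *For homogeneous $x,y\in\mathbf f$, we have*
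$$\mathsf N(x,y)E_i=\mathsf N(x\theta_i,y)+\hbar_i\,t^{-(\alpha_i,|x|)}K_i\,\mathsf N(x,{}_ir\,y),\tag{10}$$
$$E_i\mathsf N(x,y)=\mathsf N(\theta_ix,y)+\hbar_i\,t^{-(\alpha_i,|y|-\alpha_i)}K_i'\,\mathsf N(x,r_iy).\tag{11}$$
*If $|x|=|y|=\gamma$, then*
$$\operatorname{hc}\mathsf N(x,y)=(-1)^{\operatorname{ht}\gamma}\,\hbar_\gamma\,t^{-N(\gamma)}(\sigma x,y)\,K_\gamma.\tag{12}$$

*Proof.* The section $\iota$ commutes with right multiplication by $E_i$ and with left multiplication by $K_i$. So (10) follows from (3), read in $\mathcal H$.

Define an operator $\partial_i$ on $\mathcal H$ by $\partial_iF_j=\delta_{ij}$, $\partial_iE_j=\partial_iK_j=0$, and
$$\partial_i(uu')=\partial_i(u)u'+t^{-(\alpha_i,c)}u\,\partial_i(u')\qquad\text{for }\deg u=(a,c).$$
It satisfies $\partial_i(y^-)=t^{-(\alpha_i,|y|-\alpha_i)}(r_iy)^-$, so it respects the Serre relations. The other relations of $\mathcal H$ are checked directly. Formula (3) gives
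$$E_i\,\iota(h)=\iota(E_ih)+\hbar_iK_i'\,\iota(\partial_ih)$$
for $h=K_\alpha y^-x^+$, and hence for every $h\in\mathcal H$. Taking $h=x^+y^-$ gives (11).

Finally, let $x=\theta_{i_1}\cdots\theta_{i_n}$. In $\mathcal H$, we have $E_iy^-\equiv-\hbar_iK_i({}_ir\,y)^-$ modulo $\sum_j\mathcal HE_j$. Apply this $n$ times, moving each $K_{i_k}$ to the left. Then (12) follows from
$$\sum_{k<l}(\alpha_{i_k},\alpha_{i_l})=N(\gamma),\qquad{}_{i_1}r\cdots{}_{i_n}r(y)=(\sigma x,y).\qquad∎$$

### 5.2. The Casimir identity and a degree estimate

Fix $V=V(\lambda)$. For $\mu,\nu\in\lambda+\mathbb Z^I$, define the integers
$$m(\mu)=\tfrac12\big((\lambda,\lambda)-(\mu,\mu)\big),\qquad s(\mu)=m(\mu)+(\rho,\mu-w_0\lambda),$$
$$D(\mu,\nu)=m(\mu)+m(\nu)+(\rho,\lambda-\mu)+(\rho,\nu-w_0\lambda).$$
They satisfy
$$s(w_0\lambda)=0,\qquad s(\mu)-s(\mu+\alpha_i)=(\alpha_i,\mu),\qquad D(\mu,\nu)=s(\mu)+s(\nu)-2(\rho,\mu).\tag{13}$$
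Consider the operators on $V$
$$P_\gamma=\sum_{\mathsf b\in\mathbf B_\gamma}(\sigma\mathsf b^\vee)(e)\,\mathsf b(f).$$

**Lemma 5.2.1.** *On $V_\mu$, we have $\sum_\gamma\hbar_\gamma\,t^{-s(\mu)-s(\mu-\gamma)}P_\gamma=1$.*

*Proof.* Let $\Xi$ be the operator on $V$ defined by the left-hand side. Fix $i$, and put $P'_\gamma=\sum_{\mathsf b\in\mathbf B_\gamma}(\sigma\mathsf b^\vee)(e)\,f_i\,\mathsf b(f)$. By adjunction,
$$\sum_{\mathsf b\in\mathbf B_\gamma}{}_ir(\mathsf b^\vee)\otimes\mathsf b=\sum_{\mathsf b\in\mathbf B_{\gamma-\alpha_i}}\mathsf b^\vee\otimes\theta_i\mathsf b,\qquad\sum_{\mathsf b\in\mathbf B_\gamma}r_i(\mathsf b^\vee)\otimes\mathsf b=\sum_{\mathsf b\in\mathbf B_{\gamma-\alpha_i}}\mathsf b^\vee\otimes\mathsf b\theta_i .$$
So on $V_\mu$, formula (4) gives
$$f_iP_\gamma=P'_\gamma-\hbar_i^{-1}t^{(\alpha_i,\mu-\gamma)}P'_{\gamma-\alpha_i}+\hbar_i^{-1}t^{-(\alpha_i,\mu-\alpha_i)}P_{\gamma-\alpha_i}f_i .$$
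Multiply by $\hbar_\gamma t^{-s(\mu)-s(\mu-\gamma)}$ and sum over $\gamma$. By (13), the terms involving $P'$ cancel, and we get $f_i\Xi=\Xi f_i$.

We have $\Xi=1$ on the lowest weight space. A vector of any other weight which is killed by all the $f_i$ is zero. Induction on the weight now gives $\Xi=1$. ∎

Let $u_0$ be a lowest weight vector of $V$. Let $\langle\,,\rangle$ be the symmetric form with orthogonal weight spaces such that $\langle u_0,u_0\rangle=1$ and $e_i$ is adjoint to $f_i$. On $V_\mu$, it is $t^{m(\mu)}$ times Lusztig's contravariant form.

We recall three facts from [Lus93, 14.4.11 and Chapter 19]. The nonzero vectors $\mathsf b(e)u_0$ are distinct and form the canonical basis of $V$. In this basis, the operators $\mathsf b(e)$ and $\mathsf b(f)$ have entries in $\mathbb Z[t^{\pm1}]$. For canonical basis vectors $u,u'\in V_\mu$,
$$\langle u,u'\rangle\in t^{m(\mu)}\big(\delta_{uu'}+t^{-1}\mathbb Z[t^{-1}]\big).\tag{14}$$

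From now on, $\deg$ denotes the degree of a rational function of $t$, with $\deg0=-\infty$. For $u\in V_\mu$, put $\ell(u)=\frac12\deg\langle u,u\rangle$. By (14), $\ell(u)$ equals $\frac12m(\mu)$ plus the largest degree of a coordinate of $u$.

**Lemma 5.2.2.** *Let $\mathsf b,\mathsf b'\in\mathbf B_{\mu-\nu}$. If $(\mu,\nu)\neq(\lambda,w_0\lambda)$, then*
$$\deg\operatorname{tr}\big(\mathsf b(e)\mathsf b'(f)\mid V_\mu\big)<D(\mu,\nu).$$
*If $(\mu,\nu)=(\lambda,w_0\lambda)$, then the trace lies in $1+t^{-1}\mathbb Z[t^{-1}]$ for $(\mathsf b,\mathsf b')=(\mathsf b_\lambda,\sigma\mathsf b_\lambda)$, and it vanishes for all other pairs.*

*Proof.* (i) Let $u\in V_\mu$ be a canonical basis vector. For $\gamma=\mu-\nu$, put
$$p_\nu=\hbar_\gamma\,t^{-s(\mu)-s(\nu)}\langle P_\gamma u,u\rangle=\hbar_\gamma\,t^{-s(\mu)-s(\nu)}\sum_{\mathsf b,\mathsf b'\in\mathbf B_\gamma}(\mathsf b^\vee,\mathsf b'^\vee)\,\langle\mathsf b(f)u,\mathsf b'(f)u\rangle .$$
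The matrix $\big((\mathsf b^\vee,\mathsf b'^\vee)\big)$ is the identity at $t=\infty$. Together with (14), this shows that $p_\nu$ is zero or has a positive leading coefficient. Since $\deg\hbar_\gamma=(\rho,\gamma)$, it also shows that
$$\deg p_\nu=2\max_{\mathsf b\in\mathbf B_\gamma}\ell(\mathsf b(f)u)-m(\mu)-m(\nu)-2(\rho,\nu-w_0\lambda).$$

By Lemma 5.2.1, $\sum_\nu p_\nu=\langle u,u\rangle$, which has leading term $t^{m(\mu)}$. For $\nu=w_0\lambda$, we have
$$\mathsf b(f)u=\langle u,(\sigma\mathsf b)(e)u_0\rangle\,u_0.\tag{15}$$
By (14), $p_{w_0\lambda}$ already has leading term $t^{m(\mu)}$. Positive leading coefficients cannot cancel, so every other $p_\nu$ has degree less than $m(\mu)=2\ell(u)$. Therefore
$$\ell(\mathsf b(f)u)-\ell(u)\le\tfrac12\big(m(\mu)+m(\nu)\big)+(\rho,\nu-w_0\lambda),\tag{16}$$
with strict inequality unless $\nu=w_0\lambda$. Expanding in the canonical basis, we see that this holds for every nonzero $u\in V_\mu$.

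(ii) Apply (i) to the module obtained from $V$ by exchanging $e_i$ with $f_i$ and negating the weights. Its form differs from $\langle\,,\rangle$ by a scalar, which does not affect differences of values of $\ell$. So for nonzero $u\in V_\nu$,
$$\ell(\mathsf b(e)u)-\ell(u)\le\tfrac12\big(m(\mu)+m(\nu)\big)+(\rho,\lambda-\mu),\tag{17}$$
with strict inequality unless $\mu=\lambda$.

The right-hand sides of (16) and (17) add up to $D(\mu,\nu)$. Hence, if $(\mu,\nu)\ne(\lambda,w_0\lambda)$, every matrix entry of $\mathsf b(e)\mathsf b'(f)$ on $V_\mu$ has degree less than $D(\mu,\nu)$.

(iii) The last assertion follows from (14) and (15), applied to the highest weight vector $u=\mathsf b_\lambda(e)u_0$. ∎

### 5.3. Expansion of the quantum traces

For $x,y\in\mathbf f_{\mu-\nu}$, put $\tau_{\mu,\nu}(x,y)=\operatorname{tr}\big(x(e)y(f)\mid V_\mu\big)$.

**Proposition 5.3.1.** *We have*
$$z_\lambda=\sum_{\mu,\nu}\ \sum_{\mathsf b,\mathsf b'\in\mathbf B_{\mu-\nu}}(-1)^{\operatorname{ht}(\mu-\nu)}\,t^{-D(\mu,\nu)}\,\tau_{\mu,\nu}(\mathsf b,\mathsf b')\;K_\nu K'_{-\mu}\,\mathsf N(\mathsf b^*,\mathsf b'^*).\tag{18}$$

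*Proof.* Let $z$ be the right-hand side. It has bidegree $(0,0)$. Rewrite it as
$$z=\sum g(\mu,\nu)\,\tau_{\mu,\nu}(\mathsf b,\mathsf b')\,K_\nu K'_{-\mu}\,\mathsf N(\mathsf b^\vee,\mathsf b'^\vee),$$
where
$$g(\mu,\nu)=(-1)^{\operatorname{ht}(\mu-\nu)}t^{N(\mu-\nu)-D(\mu,\nu)}=(-1)^{\operatorname{ht}(\mu-\nu)}\,t^{(\mu,\mu)+(\nu,\nu)-(\mu,\nu)-(\lambda,\lambda+2\rho)}.$$
This function satisfies
$$\begin{aligned}g(\mu+\alpha_i,\nu)&=-t^{(\alpha_i,2\mu-\nu+\alpha_i)}g(\mu,\nu),\\ g(\mu,\nu-\alpha_i)&=-t^{(\alpha_i,\mu-2\nu+\alpha_i)}g(\mu,\nu).\end{aligned}\tag{19}$$

(i) We show that $z$ commutes with $E_i$. Expand $zE_i-E_iz$ by (10), (11) and the relation
$$E_iK_\nu K'_{-\mu}=t^{-(\alpha_i,\mu+\nu)}K_\nu K'_{-\mu}E_i.$$
The terms with Cartan factor $K_\nu K'_{-\mu}$ are the image under $\mathsf N$ of a tensor in $\mathbf f_{\mu-\nu+\alpha_i}\otimes\mathbf f_{\mu-\nu}$. Put $T_{\mu,\nu}=g(\mu,\nu)\tau_{\mu,\nu}$. The pairing of this tensor with $x\otimes y$ is
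$$\begin{aligned}&T_{\mu,\nu}(r_ix,y)+\hbar_i\,t^{-(\alpha_i,\mu-\nu+\alpha_i)}\,T_{\mu,\nu-\alpha_i}(x,\theta_iy)\\&\qquad-t^{-(\alpha_i,\mu+\nu)}\,T_{\mu,\nu}({}_ir\,x,y)-\hbar_i\,t^{-(\alpha_i,2\mu+\alpha_i)}\,T_{\mu+\alpha_i,\nu}(x,y\theta_i).\end{aligned}$$
By (19), this equals $t^{-(\alpha_i,\nu)}g(\mu,\nu)$ times
$$t^{(\alpha_i,\nu)}\tau_{\mu,\nu}(r_ix,y)-t^{-(\alpha_i,\mu)}\tau_{\mu,\nu}({}_ir\,x,y)-\hbar_i\Big(\tau_{\mu,\nu-\alpha_i}(x,\theta_iy)-\tau_{\mu+\alpha_i,\nu}(x,y\theta_i)\Big).$$
By cyclicity of the trace, the last bracket is the trace of $[x(e),f_i]\,y(f)$ on $V_\mu$. So the whole expression vanishes by (4).

(ii) By (12), (13) and Lemma 5.2.1,
$$\begin{aligned}\operatorname{hc}(z)&=\sum_{\mu,\gamma}\hbar_\gamma\,t^{-D(\mu,\mu-\gamma)}\operatorname{tr}(P_\gamma\mid V_\mu)\,K_\mu K'_{-\mu}\\&=\sum_\mu\dim V_\mu\;t^{2(\rho,\mu)}K_\mu K'_{-\mu}.\end{aligned}\tag{20}$$
Thus $z$ acts on the highest weight vector of each $V(\eta)$ by the scalar (2). By (i) and descending induction on the weight, it acts by this scalar on all of $V(\eta)$. Hence $z=z_\lambda$. ∎

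*Proof of Theorem 3.1.5.* We first show that $z_\lambda$ is bar-invariant. The element $\overline{z_\lambda}$ is central, has bidegree $(0,0)$, and lies in $\overline{\operatorname{hc}(z_\lambda)}+\sum_i\check UF_i$. By (20), it acts on the lowest weight vector of $V(\eta)$ by
$$\sum_\mu\dim V_\mu\;t^{2(w_0\eta-\rho,\mu)}.$$
Since $w_0\eta-\rho=w_0(\eta+\rho)$ and the character of $V$ is Weyl-invariant, this is the scalar (2). Therefore $\overline{z_\lambda}=z_\lambda$.

The normal products in (18) have weight zero. So their ordinary products with Cartan monomials agree with their $\diamond$-products. Since $D(\lambda,w_0\lambda)=0$, Lemma 5.2.2 and (18) give
$$(-1)^{\operatorname{ht}(\lambda-w_0\lambda)}z_\lambda\in K_{w_0\lambda}K'_{-\lambda}\diamond\mathsf N\big(\mathsf b_\lambda^*,(\sigma\mathsf b_\lambda)^*\big)+t^{-1}\mathcal L .$$
The theorem follows from Lemma 5.1.1. ∎

*Proof of Corollary 3.1.6.* (i) By the Harish-Chandra theorem [Jan96, 6.25], the center of $U_t(\mathfrak g)$ is spanned by the images of the $z_\lambda$ with $2\lambda\in\mathbb Z^I$. By Theorem 3.1.5, these images are $\pm K_{\lambda+w_0\lambda}\mathsf c_\lambda$. They are basis elements up to sign, since $\lambda+w_0\lambda\in\mathbb Z^I$.

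(ii) By (2), the $z_\lambda$ multiply like the characters of the $V(\lambda)$. The signs in Theorem 3.1.5 cancel, because $\operatorname{ht}(\gamma-w_0\gamma)=2\operatorname{ht}\gamma$ is even for $\gamma=\lambda+\mu-\nu\in\mathbb Z^I$. ∎
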